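\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FF}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\gm}{{\mathfrak m}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{criterion}[theorem]{Criterion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Golod space curves and the Leibniz rule]
{The Golod Dichotomy for Space Curves Follows from the Leibniz Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eisenbud has shown that if $I$ is an unmixed ideal of codimension 2 in a
regular local ring $S$, and $\pd_S(S/I)\leq 3$, then $S/I$ is a complete
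intersection or a Golod ring. We give a short elementary proof, by combining
the vanishing of $\Tor_3^S(S/I,S/I)$ with the Leibniz rule for a product of
three elements in the minimal free resolution.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[Eisenbud \cite{Eisenbud}]\label{main}
Let $I$ be an ideal in a regular local ring $S$, or a homogeneous ideal in a
positively graded polynomial ring $S$ over a field. Suppose that $I$ is
unmixed, that $\codim I\leq 2$, and that $\pd_S(S/I)\leq 3$. Then either $I$
is a complete intersection of codimension 2, or $S/I$ is Golod.
\end{theorem}

The saturated ideal of a curve in $\PP^3$ defines a ring of positive depth, so
the bound on the projective dimension holds by the Auslander--Buchsbaum
formula:

\begin{corollary}[\cite{Eisenbud}]
Let $X\subset\PP^3$ be a 1-dimensional closed subscheme without isolated or
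embedded points. Unless $X$ is a complete intersection, its homogeneous
coordinate ring is Golod.\qed
\end{corollary}

Put $R=S/I$. The substance of Theorem~\ref{main} is that the products
$\Tor_1\cdot\Tor_1$ and $\Tor_1\cdot\Tor_2$ in the algebra $\Tor^S(R,k)$ are
zero, where $k$ is the residue field. The proof in \cite{Eisenbud}, which is
the only earlier one we know, has a different argument for each. For the first
it compares ideals of minors, using the structure theorem of Buchsbaum and
Eisenbud \cite{structure}. For the second it builds a module of rank 2 over a
hypersurface and studies an order ideal, using Gorenstein duality. Both
arguments depend on the generalized principal ideal theorem of Eisenbud and
Evans \cite{EisenbudEvans} and on a determinantal description of the associated
primes of $I$. The proof below uses none of these results. It obtains both
products from one identity, and it needs no separate treatment of perfect
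ideals.

\medskip
\noindent\textbf{Outline of the proof of Theorem~\ref{main}:}
We may assume that $(S,\gm,k)$ is local and that $I\subset\gm^2$ has minimal
generators $g_1,\dots,g_n$ with $n\geq 3$ (Section~\ref{sec:start}). Let
$(\FF,\phi)$ be the minimal free resolution of $R$, and let $e_i\in F_1$ map to
$g_i$. For any multiplication on $\FF$, the Leibniz rule gives
$$
g_i\,e_jx-g_j\,e_ix=\phi\bigl(e_i(e_jx)\bigr)-e_i\bigl(e_j\phi(x)\bigr).
$$
Unmixedness implies that $\Tor_3^S(R,R)=0$, and hence that a product of three
elements of $F_1$ always lies in $IF_3$ (Section~\ref{sec:tools}). For $x$ of
degree 1 or 2 the identity then becomes a linear relation among the $g_i$
modulo $\gm I$, whose coefficients are the products we are interested in. As
the $g_i$ are independent modulo $\gm I$, these coefficients vanish modulo
$\gm$ (Sections~\ref{sec:first} and~\ref{sec:second}).

\medskip
\noindent\textbf{Convention:} Rings are Noetherian and $I$ is a proper ideal.
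We call $I$ \emph{unmixed} if the associated primes of $S/I$ all have the same
codimension.

\section{Golod rings, and how to recognize them}

\subsection{The definition and a criterion}
Let $R$ be a local ring with residue field $k$ and embedding dimension $e$, and
let $K$ be the Koszul complex on a minimal set of generators of its maximal
ideal.

\begin{definition}\label{def:Golod}
The ring $R$ is \emph{Golod} if
$$
\sum_{i\geq 0}\dim_k\Tor_i^R(k,k)\,t^i
=\frac{(1+t)^e}{1-\sum_{i\geq 1}\dim_k H_i(K)\,t^{i+1}}.
$$
For a positively graded $k$-algebra one uses the homogeneous maximal ideal.
\end{definition}

Regular local rings are Golod, since for them $K$ resolves $k$. The only other
fact we need about the Golod property is the following standard one.

\begin{criterion}[{\cite[Proposition 5.2.4(4)]{Avramov}}]\label{criterion}
Let $(S,\gm,k)$ be a regular local ring, and let $R=S/I$ with $I\subset\gm^2$
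and $\pd_SR\leq 3$. If
$$
\Tor_1^S(R,k)\cdot\Tor_1^S(R,k)=0
\quad\text{and}\quad
\Tor_1^S(R,k)\cdot\Tor_2^S(R,k)=0,
$$
then $R$ is Golod.\qed
\end{criterion}

The criterion involves neither codimension nor unmixedness. It comes by a count
of degrees from Golod's theorem \cite{Golod} that $R$ is Golod when all Massey
products on $H_{>0}(K)\cong\Tor^S_{>0}(R,k)$ vanish: a $p$-fold Massey product
has degree at least $2p-2$, and so lies in a zero group once $p\geq 3$.

\subsection{Sources of the ideas}
We follow \cite{Eisenbud} in using Criterion~\ref{criterion} and in the
reduction to $I\subset\gm^2$. Multiplications on finite free resolutions were
studied by Buchsbaum and Eisenbud \cite{Gor3}, and calculation with the Leibniz
rule is a familiar method in the work on Tor algebras of codepth 3 that
followed; see \cite{AKM,Weyman}. The proof of Lemma~\ref{lem:tor3} is a
standard argument with associated primes, of the kind found in
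\cite{Auslander}. What we believe to be new is the use of that lemma to put
triple products in $IF_3$, so that the Leibniz rule can be read modulo $\gm I$.

\section{Earlier results and reduction to three or more generators}
\label{sec:start}

Two cases of Theorem~\ref{main} are classical: codimension 1, by work of
Shamash, and perfect ideals of codimension 2, by Herzog's formula for the
multiplication on the Hilbert--Burch resolution; see
\cite[5.2.5 and 5.3.4]{Avramov}. Briggs, Chau and De~Stefani \cite{BCD} proved
the dichotomy for unmixed squarefree monomial ideals of codimension 2, with no
bound on the projective dimension. Products of classes in $\Tor_1$ have also
been studied through order ideals. When $S$ contains a field, products of more
than $\codim I$ such classes vanish \cite[Corollary 9.5.3]{BrunsHerzog}, and
Dutta \cite{Dutta} investigates products of exactly $\codim I$ of them. We will
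not use any of these results.

\medskip
\noindent\textbf{Proof of Theorem~\ref{main}:}
In the graded case, localize at the homogeneous maximal ideal. This preserves
the associated primes of $R=S/I$, the minimality of its free resolution, and
all the numbers in Definition~\ref{def:Golod}. So we may assume that
$(S,\gm,k)$ is a regular local ring.

Suppose that $\codim I\leq 1$. Since $S$ is factorial and $I$ is unmixed,
$I=(g)$ for some $g$, possibly 0. If $g\notin\gm^2$ then $R$ is regular. If
$g\in\gm^2$ then Criterion~\ref{criterion} applies, because $\Tor_i^S(R,k)=0$
for $i\geq 2$. Either way $R$ is Golod.

Suppose that $\codim I=2$ and that $I$ is not a complete intersection, so that
$I$ needs at least three generators. If there were an element
$g\in I\setminus\gm^2$, then the unmixed codimension 1 ideal $I/(g)$ of the
factorial ring $S/(g)$ would be principal, and two elements would generate $I$.
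Hence $I\subset\gm^2$, and it remains to show that the two products in
Criterion~\ref{criterion} are zero.

\section{Tools}\label{sec:tools}

For the rest of the paper $(S,\gm,k)$ is a regular local ring, $I$ is unmixed
of codimension 2, and $R=S/I$ has a minimal free resolution
$$
\FF:\quad 0\longrightarrow F_3\overset{\phi}{\longrightarrow}F_2
\overset{\phi}{\longrightarrow}F_1\overset{\phi}{\longrightarrow}F_0=S,
$$
where $F_3$ may be zero. Fix a basis $e_1,\dots,e_n$ of $F_1$, and let
$g_i=\phi(e_i)$ be the corresponding minimal generators of $I$.

\begin{lemma}\label{lem:independent}
Let $y_1,\dots,y_n$ be elements of a free $S$-module $G$. If
$\sum g_iy_i\in\gm IG$, then every $y_i$ is in $\gm G$.
\end{lemma}

\begin{proof}
In each coordinate of $G$, this is the linear independence of $g_1,\dots,g_n$
in the $k$-vector space $I/\gm I$.
\end{proof}

From here on, unmixedness enters only through the next lemma.

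\begin{lemma}\label{lem:tor3}
If $y\in F_3$ and $\phi(y)\in IF_2$, then $y\in IF_3$.
\end{lemma}

\begin{proof}
We must show that the module
$$
T=\ker(F_3/IF_3\to F_2/IF_2)=\Tor_3^S(R,R)
$$
is zero. If it is not, it has an associated prime $P\subset S$. As $T$ is a
submodule of a free $R$-module, $P$ is associated to $R$. Thus $S_P$ is regular
of dimension 2, and $T_P=\Tor_3^{S_P}(R_P,R_P)=0$, a contradiction.
\end{proof}

Choose a map of complexes $\FF\otimes_S\FF\to\FF$, written
$x\otimes y\mapsto xy$, such that $1x=x=x1$ for all $x$. Such a map exists: it
is prescribed on the subcomplex $F_0\otimes\FF+\FF\otimes F_0$, and it extends
degree by degree over the free summands $F_a\otimes F_b$ with $a,b\geq 1$
because $\FF$ is acyclic. It lifts the multiplication of $R$, so it induces the
usual product on $\FF/\gm\FF=\Tor^S(R,k)$. We do not need it to be associative
or commutative.

Because this is a map of complexes, it satisfies the Leibniz rule; in
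particular $\phi(e_ix)=g_ix-e_i\phi(x)$ for all $x\in\FF$. Applying the rule
twice, we get
\begin{equation}\label{leibniz}
\phi\bigl(e_i(e_jx)\bigr)=g_i\,e_jx-g_j\,e_ix+e_i\bigl(e_j\phi(x)\bigr).
\end{equation}
For $x=e_l$ this reads
\begin{equation}\label{triple}
\phi\bigl(e_i(e_je_l)\bigr)=g_i\,e_je_l-g_j\,e_ie_l+g_l\,e_ie_j.
\end{equation}

\begin{lemma}\label{lem:triple}
For all $i,j,l$ we have $e_i(e_je_l)\in IF_3$.
\end{lemma}

\begin{proof}
The right side of \eqref{triple} is in $IF_2$, so Lemma~\ref{lem:tor3} applies.
\end{proof}

\section{\texorpdfstring{The product $\Tor_1\otimes\Tor_1\to\Tor_2$}
{The product of Tor1 and Tor1}}\label{sec:first}

\begin{theorem}\label{thm:first}
If $n\geq 3$, then $F_1F_1\subset\gm F_2$.
\end{theorem}

\begin{proof}
Given $i$ and $j$, not necessarily distinct, choose $l\notin\{i,j\}$. By
\eqref{triple}, Lemma~\ref{lem:triple} and the minimality of $\FF$,
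$$
g_i\,e_je_l-g_j\,e_ie_l+g_l\,e_ie_j\ \in\ \phi(IF_3)\subset\gm IF_2.
$$
The coefficient of $g_l$ here is $e_ie_j$, so $e_ie_j\in\gm F_2$ by
Lemma~\ref{lem:independent}.
\end{proof}

For a complete intersection of codimension 2 there is no third index $l$ to
choose. This accounts for the exception in Theorem~\ref{main}.

\section{\texorpdfstring{The product $\Tor_1\otimes\Tor_2\to\Tor_3$}
{The product of Tor1 and Tor2}}\label{sec:second}

\begin{theorem}\label{thm:second}
We have $F_1F_2\subset\gm F_3$.
\end{theorem}

\begin{proof}
Given $j$ and $x\in F_2$, choose $i\neq j$, as we may since
$n\geq\codim I=2$. The left side of \eqref{leibniz} is zero, because
$e_i(e_jx)$ has degree 4. By minimality $\phi(x)=\sum_l a_le_l$ with
$a_l\in\gm$, so Lemma~\ref{lem:triple} gives
$$
g_i\,e_jx-g_j\,e_ix=-\sum_l a_l\,e_i(e_je_l)\ \in\ \gm IF_3.
$$
Hence $e_jx\in\gm F_3$ by Lemma~\ref{lem:independent}.
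\end{proof}

\noindent\textbf{Conclusion of the proof of Theorem~\ref{main}:}
In Section~\ref{sec:start} we reduced to the setting of
Section~\ref{sec:tools}, with $I\subset\gm^2$ and $n\geq 3$.
Theorems~\ref{thm:first} and~\ref{thm:second} say that both products in
Criterion~\ref{criterion} vanish in $\FF/\gm\FF=\Tor^S(R,k)$. Therefore $R$ is
Golod.\qed

\medskip
Eisenbud conjectures in \cite{Eisenbud} that the hypothesis $\pd_SR\leq 3$ can
be dropped. Our argument does not settle this: for a longer resolution
$\Tor_3^S(R,R)$ is only a subquotient of $F_3/IF_3$, and the proof of
Lemma~\ref{lem:tor3} no longer applies.

\end{document}
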